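\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Magnetic field-induced gap without an excitonic condensate in the zeroth Landau level of graphite layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ species of planar Dirac fermions in the half-filled zeroth Landau level, coupled by the statically screened Coulomb interaction. The gap equation of magnetic catalysis predicts that at large $N$ a gap and an excitonic condensate appear together at $T_c\sim\sqrt B\ln N/N$. We prove that they do not. At all temperatures $T\gg\sqrt B\,N^{-5/2}\ln^5N$ the large-$N$ equation of state is that of an ideal paramagnet. This excludes order far below $T_c$, and even below the spin-wave scale $\sqrt B/N^2$. The gap nevertheless forms. Within this symmetric regime, for $T\ll\sqrt B/(N\ln^{13}N)$, the fermion spectral function concentrates at plus and minus the zero-temperature gap. Both bounds are uniform in the sample area and involve no truncation of the diagrammatic series.
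\end{abstract}

\maketitle

A sheet of graphite in a perpendicular magnetic field $B$ is the standard condensed matter example of magnetic catalysis, the generation of a fermion mass by an arbitrarily weak interaction \cite{GMS,Review}. Its quasiparticles are $N$ four-component Dirac fermions, with $N=2$ in the real material. The long-range Coulomb force preserves their $U(2N)$ flavor symmetry. An excitonic condensate $\langle\overline\Psi\Psi\rangle$ breaks it to $U(N)\times U(N)$.

Khveshchenko \cite{K} treated this problem at large $N$, using the Dyson equation projected onto the lowest Landau level (LLL). With $g$ the Coulomb coupling and $v=e=\hbar=1$, he obtained
\be
\Delta\approx\frac{\sqrt B\ln(Ng)}{4\pi N},\qquad
T_c\approx\frac{\sqrt B\ln N}{16\pi N},
\label{old}
\ee
and a second-order transition at which the gap and the condensate vanish together. This approach was developed further in Ref.~\cite{GGMS}.

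The zero-temperature state is now understood as a quantum Hall ferromagnet \cite{Sondhi,Yang}. Its counterpart in $QED_3$ has been analyzed in a controlled way at large $N$, where the other Landau levels screen the interaction within the LLL \cite{DM}.

Less is known at finite temperature. At fixed $N$ the Mermin--Wagner theorem \cite{MW} forbids a condensate. It does not do so when $N\to\infty$ is taken before the symmetry-breaking source is removed, and in the planar Gross--Neveu model the mean-field transition survives in that limit \cite{RWP}. Spin waves are known to deplete the order of quantum Hall ferromagnets well below the Hartree--Fock temperature \cite{RS,KM}. Here there are $N^2$ of them, with a stiffness $\rho_s\sim\sqrt B/N$ up to logarithms. They deplete each flavor by an amount of order $NT/\rho_s$, which suggests an ordering scale $\sqrt B/N^2$.

A fermion gap without long-range order is familiar from one-dimensional large-$N$ models \cite{Witten}. A charge gap that requires no assumption about magnetic order has also recently been proved for the strongly coupled Hubbard model \cite{Grover}. We know of no earlier result that controls either the condensate or the gap of the Coulomb problem at large $N$ and temperatures comparable to the scales above.

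In this paper we control both. The gap in Eq.~(\ref{old}) turns out to be asymptotically exact over a wide range of nonzero temperatures. The transition temperature in Eq.~(\ref{old}) and the spin-wave estimate are both too large by powers of $N$. The reason is that differently oriented ferromagnetic domains can be joined by unexpectedly cheap walls.

We measure lengths in units of $1/\sqrt B$ and energies in units of $\sqrt B$. We write $\beta=1/T$ and $\lambda=\ln N$, with $N\ge3$. The letter $C$ denotes positive constants that may change from line to line but do not depend on $N$, $g$, $T$, the source, or the area.

Consider a square torus threaded by an odd number $M$ of flux quanta. Its side is $\Lambda=M\delta$, where $\delta=\sqrt{2\pi/M}$. Wave vectors $q=(q_1,q_2)$ lie in $\delta\mathbb Z^2$. The LLL has a basis $|\xi\rangle$ with $\xi\in\delta\mathbb Z/\Lambda\mathbb Z$, on which magnetic translations act as
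\be
\tau_q|\xi\rangle=e^{iq_1(\xi+q_2/2)}|\xi+q_2\rangle,\qquad
\tau_q\tau_p=e^{iq\times p/2}\tau_{q+p}.
\label{tau}
\ee
In the Fourier-transformed basis the two directions exchange roles. Sums over $q$ run over the zone $|q_{1,2}|<\Lambda/2$. The corresponding $M^2$ matrices $\tau_q$ are orthonormal in the norm $\|A\|^2=M^{-1}\Tr A^\dagger A$, which we use for $M\times M$ matrices unless stated otherwise.

With $2N$ flavors $c_a$, the Hamiltonian is
\be
H=\sum_{q\ne0}w_q\,\rho_q^\dagger\rho_q,\qquad
\rho_q=\sum_{a=1}^{2N}c_a^\dagger\tau_qc_a,\qquad
w_q=\frac{W(q)}{4\pi M},\qquad
W(q)=\frac{g\,e^{-q^2/2}}{|q|+Ng\chi(q)}.
\label{H}
\ee
The static polarization used in the gap equation of Ref.~\cite{K} is $\chi=q^2e^{-q^2/2}$. We also allow any isotropic $\chi$ that lies within constant factors of $q^2/(1+|q|)$, as does the polarization summed over all Landau levels \cite{GGMS,Shizuya}. Screening by thermally excited carriers of the LLL is contained in $H$ and is treated exactly.

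We take $1/N\le g\le N$, which includes both fixed $g$ and fixed $Ng\ge1$. The zero-temperature gap is
\be
\Delta=\sum_qw_q\ \xrightarrow[M\to\infty]{}\ \frac1{4\pi}\int_0^\infty W(q)\,q\,dq .
\label{Delta}
\ee
For the first choice of $\chi$ this is asymptotic to $\ln(Ng)/4\pi N$ at large $Ng$, in agreement with Eq.~(\ref{old}). Only three properties of the interaction will be used:
\begin{align}
&0\le W(q)\le\min\{C/(Nq^2),\ Ne^{-q^2/2}/|q|\},\label{a}\\
&\Delta\ge1/(CN),\label{b}\\
&p^2W(p)\le C\lambda\,W(k)\quad\text{if }|k|\le6\sqrt\lambda,\ |k-p|\le1/\sqrt\lambda .\label{c}
\end{align}
The first two are immediate from Eq.~(\ref{H}). For the third, compare $1/W(k)$ with $1/[p^2W(p)]$ term by term, using $|k^2-p^2|\le13$.

Within the LLL a bare Dirac mass $h$ couples to the polarization $S=\sum_as_ac_a^\dagger c_a$, where $s_a=+1$ for $N$ flavors and $s_a=-1$ for the others. By symmetry a Zeeman field is equivalent to it. We work at charge neutrality, with exactly $NM$ fermions. Setting $x=h/T$, we define
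\be
Z=\Tr e^{-\beta H+xS}=(2\cosh x+2)^{NM}e^{-Md(x)},\qquad
m=\frac{\langle S\rangle}{NM}.
\label{Z}
\ee
Thus $Td$ is the free energy per flux quantum in excess of that of noninteracting fermions, and $m$ is the normalized order parameter. At $T=0$ and $h>0$ one has $m=1$, since the fully polarized state is annihilated by every $\rho_q$ with $q\neq0$.

Let $A(\omega)$ be the thermal spectral function of one flavor in one orbital. We normalize it to unity and measure $\omega$ from the bare level $-s_ah$. Magnetic translations act irreducibly on the LLL, so $A$ does not depend on the orbital.

We shall prove two inequalities. Both hold for every $x$ and for all $M$ larger than some $M_0(N,g,T)$, hence also in the thermodynamic limit:
\begin{align}
0\le d(x)&\le C\,\frac{\lambda^{10/3}}{(NT)^{2/3}}
&&\text{for } N^{-3}\le T\le\frac1{N\lambda},
\label{main1}\\
\int d\omega\,A(\omega)\left(\frac{|\omega|}{\Delta}-1\right)^2&\le C\,(\lambda^{13}NT)^{1/6}
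&&\text{for } N^{-3}\le T\le\frac1{N\lambda^{13}}.
\label{main2}
\end{align}

The starting point is the auxiliary-field representation, which has no sign problem at half filling \cite{Ippoliti}. Since $\rho_q^\dagger=\rho_{-q}$ commutes with $\rho_q$, we can write $H=\frac12\sum_k\hat X_k^2$. Here the $\hat X_k$ are the second quantizations of traceless Hermitian matrices $X_k$ that satisfy
$$
\sum_kX_k\otimes X_k=2\sum_qw_q\,\tau_q\otimes\tau_{-q}.
$$
It follows that $e^{-tH}$ is the average of the second quantization of a Brownian motion $U_t$ on $SU(M)$. In It\^o form,
\be
dU=i\sum_kX_kU\,d\mathcal B_k-\Delta\,U\,dt,\qquad U_0=1,
\label{BM}
\ee
where the $\mathcal B_k$ are independent standard Wiener processes. The increments of $U_t$ are independent. Its distribution is invariant under inversion and under conjugation by any $\tau_q$.

We impose neutrality by averaging over a uniform phase $\alpha$. Let $e^{i\theta_j}$ be the eigenvalues of $e^{i\alpha}U_\beta$. Using $\det U_\beta=1$ and
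$e^{-i\theta}(1+e^{x+i\theta})(1+e^{-x+i\theta})=2\cosh x+2\cos\theta$, we obtain
\be
e^{-Md(x)}=\E\prod_{j=1}^M\left[1-\frac{\sin^2(\theta_j/2)}{\cosh^2(x/2)}\right]^N .
\label{weight}
\ee
Each factor lies in $[0,1]$ and grows with $|x|$, so $0\le d(x)\le d(0)$. Also $|S|\le NM$, which gives $d(0)\le d(1/N)+1$.

By concavity of the logarithm, $1-ay\ge(1-a)^y$ for $0\le y\le1$ and $0\le a<1$. We have $\sum_j\sin^2(\theta_j/2)=M\|e^{i\alpha}U_\beta-1\|^2/4$ and $\ln\coth(1/2N)\le2N$. Hence at $x=1/N$ the product in Eq.~(\ref{weight}) is at least $\exp(-MN^2\|e^{i\alpha}U_\beta-1\|^2)$. Keeping only $|\alpha|\le1/(2N)$, we find for large $M$
\be
d(x)\le3-\frac1M\ln\mathrm{Prob}\left\{\|U_\beta-1\|\le\frac1{2N}\right\}.
\label{return}
\ee
It therefore suffices to bound from below the probability that $U_t$ returns close to the identity.

We first estimate how fast $U_t$ spreads. Write $U_t=\sum_qu_q\tau_q$, so that $\sum_q|u_q|^2=1$. Invariance under conjugation gives
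\be
\E\,u_q\overline{u_{q'}}=\delta_{qq'}P_t(q).
\label{diag}
\ee
It\^o's formula applied to Eq.~(\ref{BM}) gives
$$
\partial_tP_t(q)=2\sum_pw_p\,[P_t(q-p)-P_t(q)],
$$
with arguments reduced to the zone.

By Eq.~(\ref{a}), $\sum_pw_p(e^{|p|/\sqrt\lambda}-1)\le C/N$. For $|p|\le6\sqrt\lambda$ this follows from the first bound in Eq.~(\ref{a}) together with $e^{|p|/\sqrt\lambda}-1\le C|p|/\sqrt\lambda$. For larger $|p|$ it follows from the Gaussian bound. Consequently $\sum_qP_t(q)e^{|q|/\sqrt\lambda}\le e^{Ct/N}$, and for any $b>0$
\be
\sum_{|q|>b}P_t(q)\le\exp\left(Ct/N-b/\sqrt\lambda\right).
\label{tail}
\ee

We also need a collision estimate. Let $Y$ be a random matrix with $\|Y\|\le1$. Suppose that, on an event of probability $P$, it lies within a distance $\eta\le1$ of a fixed subspace of complex dimension $D$. Then two independent copies $Y,Y'$ obey
\be
\mathrm{Prob}\{\text{the event holds for both, and }\|Y-Y'\|\le4\eta\}\ge P^2(\eta/3)^{2D}.
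\label{echo}
\ee
To see this, cover the unit ball of the subspace by at most $(3/\eta)^{2D}$ balls of radius $\eta$. Label each outcome in the event by a ball containing the projection of $Y$. By the Cauchy--Schwarz inequality the two labels agree with at least the stated probability, and equal labels imply $\|Y-Y'\|\le4\eta$. For several matrices at once the same argument applies, with the dimensions added.

The matrix $U_{2t}$ is distributed as $V'^{-1}V$, where $V$ and $V'$ are independent copies of $U_t$. A collision between $V$ and $V'$ is thus a return to the identity. Combining this observation with confinement to a finite region is a standard way of bounding return probabilities on groups \cite{PSC}. We shall use it twice, and its first use will be to produce the confinement itself.

Choose the parameters
\be
n=\left\lceil\frac{\beta}{N\lambda}\right\rceil,\quad
t=\frac\beta{4n},\quad
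\eta=\frac1{160\,nN},\quad
b=C_0\lambda^{3/2},\quad
K=\lceil e^2b^2\rceil .
\label{param}
\ee
In the temperature range of Eq.~(\ref{main1}) we have $n\le2\beta/(N\lambda)$, $t\le N\lambda$, and $\ln(3/\eta)\le C\lambda$. The constant $C_0$ can therefore be fixed so that the tail (\ref{tail}) and $e^{-2K}$ are both at most $\eta^2/10$.

Let $L\ge1$ be a length to be optimized later. Cut the circle of positions $\xi$ into $J=\lceil\Lambda/L\rceil$ equal arcs, and call their endpoints walls. Let $\Pi$ project onto the orbitals within a distance $b$ of a wall.

Let $\Phi$ be a diagonal unitary matrix that is constant on each arc, with independent uniform phases on different arcs. We define the leakage of a matrix $A$ by
\be
\nu(A)^2=\E_\Phi\|[\Phi,A]\|^2 .
\label{leak}
\ee
This equals twice the squared norm of the part of $A$ that connects different arcs. For unitary matrices the Leibniz rule gives $\nu(AA')\le\nu(A)+\nu(A')$. We make the same construction in the second direction, and use an index $i=1,2$ where the two must be distinguished.

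The key point is that, near the walls, $V=U_t$ is described by few parameters. Assign each orbital $\xi$ in the range of $\Pi$ to a nearest wall $\xi_0$. For $|q|\le b$, approximate $\tau_q\Pi$ by replacing the factor $e^{iq_1(\xi-\xi_0)}$ in Eq.~(\ref{tau}) with its Taylor polynomial of degree $K-1$. The error is at most $b^{2K}/K!\le e^{-K}$. For $|q|>b$, approximate $\tau_q\Pi$ by zero.

All these approximants belong to one subspace $\mathcal S$. An element of it is specified by one polynomial of degree less than $K$ for each wall and each shift $|q_2|\le b$. Hence
\be
\dim\mathcal S\le J\,(2b/\delta+1)\,K\le CMb^3/L .
\label{dim}
\ee
By Eq.~(\ref{diag}) the errors from different $q$ add in mean square. Therefore
$$
\E\,\mathrm{dist}(V\Pi,\mathcal S)^2\le e^{-2K}+\sum_{|q|>b}P_t(q)\le\eta^2/5 .
$$
Markov's inequality now shows that, with probability at least $1-\frac1{10}-\frac15-\frac15=\frac12$,
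\be
\sum_{|q|>b}|u_q|^2\le\eta^2
\quad\text{and}\quad
\mathrm{dist}(V\Pi_i,\mathcal S_i)\le\eta\quad(i=1,2).
\label{good}
\ee
Take two independent copies $V,V'$. By Eq.~(\ref{echo}), both satisfy Eq.~(\ref{good}), and $\|V\Pi_i-V'\Pi_i\|\le4\eta$ for $i=1,2$, with probability at least
\be
P_1=\exp(-CMb^3\lambda/L).
\label{P1}
\ee

When this happens, $V'^{-1}V$ hardly leaks across the walls. Put $Y=V\Pi$. Since $\Phi$ commutes with $\Pi$,
\be
V\Phi V^{-1}-\Phi=[Y,\Phi]Y^\dagger+[V,\Phi](1-\Pi)V^\dagger .
\ee
The last term involves only entries of $V$ that shift an orbital by more than $b$, so its norm is at most $2\eta$. The matrices $Y$ and $Y'=V'\Pi$ have operator norm at most one. Replacing $Y$ by $Y'$ therefore changes the first term by at most $4\|Y-Y'\|\le16\eta$. Thus, for every $\Phi$ and in both directions,
\be
\|[\Phi,V'^{-1}V]\|=\|V\Phi V^{-1}-V'\Phi V'^{-1}\|\le20\eta .
\ee

The matrix $U_{\beta/2}$ is a product of $n$ independent increments of duration $2t$. With probability at least $P_1^n$ it therefore satisfies $\nu_i(U_{\beta/2})\le20n\eta=1/(8N)$ for $i=1,2$. A shift by more than $L$ always connects different arcs. On this event, $U_{\beta/2}$ thus lies within $1/(8N)$ of the span of the $\tau_q$ with $|q_1|,|q_2|\le L$. This span has dimension at most $CML^2$.

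A second application of Eq.~(\ref{echo}) gives
\be
\mathrm{Prob}\left\{\|U_\beta-1\|\le\frac1{2N}\right\}\ge P_1^{2n}\exp(-CML^2\lambda).
\ee
Inserting this in Eq.~(\ref{return}) and using Eq.~(\ref{param}), we arrive at
\be
d(x)\le C\left(\frac{\lambda^{9/2}}{NT\,L}+\lambda L^2\right).
\label{balance}
\ee
The choice $L^3=\lambda^{7/2}/(NT)$ proves Eq.~(\ref{main1}). At fixed $x$ the function $Z$ decreases with $\beta$, because $H\ge0$ commutes with $S$. Hence $d\le C\lambda^4$ at all temperatures above $1/(N\lambda)$.

The order parameter now follows from convexity. The function $f(x)=\ln Z/(NM)$ is convex and has derivative $m$. Its difference from $f_0(x)=\ln(2\cosh x+2)$ stays in an interval of length $\gamma=d(0)/N$. Since $0\le f_0''\le1/2$, for any $s>0$
$$
f'(x)\le\frac{f(x+s)-f(x)}s\le f_0'(x)+\frac s4+\frac\gamma s .
$$
The backward difference gives the corresponding lower bound. Taking $s=2\sqrt\gamma$ and restoring the units, we obtain
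\be
\left|m-\tanh\frac h{2T}\right|\le C\left(\frac{T_-}{T}\right)^{1/3}+\frac{C\ln^2N}{\sqrt N},\qquad
T_-=\frac{\sqrt B\,\ln^5N}{N^{5/2}} .
\label{eos}
\ee
For $T\gg T_-$ the large-$N$ equation of state is that of free fermions, uniformly in $h$. The condensate vanishes even when $h\to0$ is taken last. At $h=0$ the entropy per flux quantum is at least $2N\ln2-d(0)$, so it is asymptotically maximal.

This conclusion is stable against small terms that break the flavor symmetry. Add to $H$ any number-conserving Hermitian operator of norm at most $NM\kappa$. This increases $\gamma$ by at most $2\kappa/T$. A lattice anisotropy may reduce the symmetry to a discrete one and thereby allow a true transition, but it cannot produce a nonzero large-$N$ condensate at $T\gg\max(T_-,\kappa)$.

We turn to the spectral function, and assume the temperature range of Eq.~(\ref{main2}). Let $e_q=w_q\langle\rho_q^\dagger\rho_q\rangle$ be the energy stored in the mode $q$. At fixed $x$ the mean energy decreases with $\beta$, so $\beta\langle H\rangle\le\ln Z|_{\beta=0}-\ln Z\le Md(x)$. Equation (\ref{main1}) then yields
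\be
\frac1M\sum_qe_q\le\frac{Cy}{N\lambda},\qquad y=(\lambda^{13}NT)^{1/3}\le1 .
\label{energy}
\ee
We shall repeatedly use $\langle\rho_q^\dagger\rho_{q'}\rangle=0$ for $q\ne q'$, which follows from translation invariance.

Choose the orbital $\phi$ to be a fixed smooth, compactly supported function of $\xi$, sampled on the grid and normalized. Moving the densities to the right in the commutators gives
\begin{align}
[H,c_a^\dagger(\phi)]&=\Delta\,c_a^\dagger(\phi)+R_+,&
R_+&=2\sum_qw_q\,c_a^\dagger(\tau_{-q}\phi)\,\rho_q,\nonumber\\
[H,c_a(\phi)]&=\Delta\,c_a(\phi)+R_-,&
R_-&=-2\sum_qw_q\,c_a(\tau_q\phi)\,\rho_q .
\label{eom}
\end{align}
The operators $R_\pm$ annihilate the polarized ground state, which confirms that $\Delta$ is the zero-temperature fermion gap. Write $\|R\|_T^2=\langle R^\dagger R\rangle$. The Lehmann representation and the inequality $(|\omega|-\Delta)^2\le(\pm\omega-\Delta)^2$ give
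\be
\int d\omega\,A(\omega)(|\omega|-\Delta)^2\le\|R_+\|_T^2+\|R_-\|_T^2 .
\label{lehmann}
\ee

Let $R_Q$ be the part of $R_+$ or $R_-$ that comes from a set $Q$ of wave vectors inside one unit square. Fix $q_0\in Q$ and write $q=q_0+k$. Up to a phase, $\tau_q\phi=\tau_{q_0}\tau_k\phi$.

By Eq.~(\ref{tau}), $\tau_k\phi$ extends to a smooth function of real $k$. On bounded sets its derivatives are bounded uniformly in $M$. Multiplying by a smooth cutoff and expanding in a Fourier series, we get $\tau_k\phi=\sum_{l\in\mathbb Z^2}e^{il\cdot k}\phi_l$ for $|k_{1,2}|\le1$, with $\sum_l\|\phi_l\|\le C$. The operator norm of $c_a(\phi_l)$ is $\|\phi_l\|$. The triangle inequality in $l$ and the orthogonality of the $\rho_q$ therefore imply
\be
\|R_Q\|_T\le C\Big(\sum_{q\in Q}w_qe_q\Big)^{1/2}.
\label{square}
\ee

Consider first the modes with $|q|>1/\sqrt\lambda$, divided among unit squares. By Eq.~(\ref{a}), $\sum_Q\sup_QW\le C\lambda/N$. Indeed, the few central squares contribute at most $C\lambda/N$ each. The other $O(\lambda)$ squares that meet the disc $|q|\le6\sqrt\lambda$ contribute at most $C/N$ each, and all the remaining ones together contribute at most $C/N$. Summing Eq.~(\ref{square}) with the Cauchy--Schwarz inequality and using Eq.~(\ref{energy}), we find for this part of $R_\pm$
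\be
\|R_>\|_T^2\le\frac{C\lambda}N\cdot\frac1M\sum_qe_q\le\frac{Cy}{N^2}.
\label{short}
\ee

The modes with $|q|\le1/\sqrt\lambda$ are responsible for the logarithm in $\Delta$. For them we need a bound on each $e_q$ separately. Replace $\rho_q$ and $\rho_q^\dagger$ in $H$ by $\rho_q-z$ and $\rho_q^\dagger-\bar z$. This only multiplies the nonnegative weight in Eq.~(\ref{weight}) by a phase, so it cannot increase $Z$. This is Gaussian domination, as used for the Hubbard model in Ref.~\cite{KK}.

The change of the Hamiltonian is $2w_q(|z|^2-\bar z\rho_q-z\rho_q^\dagger)$. Expanding to second order in $z$ bounds the Duhamel correlator:
$$
(\rho_q,\rho_q)\equiv T\int_0^\beta ds\,\langle\rho_q^\dagger(s)\rho_q\rangle\le\frac T{2w_q}.
$$
The Falk--Bruch inequality \cite{FB,DLS} implies, for any operator $O$ that commutes with $S$,
$$
\tfrac12\langle O^\dagger O+OO^\dagger\rangle\le(O,O)+\tfrac12\sqrt{\beta\,(O,O)\,\langle[O^\dagger,[H,O]]\rangle}.
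$$
Combining the two, we get
\be
e_q\le T/2+\sqrt{w_qF_q/8},\qquad F_q=\langle[\rho_q^\dagger,[H,\rho_q]]\rangle .
\label{FB}
\ee

The double commutator follows from the algebra $[\rho_q,\rho_p]=2i\sin(q\times p/2)\rho_{q+p}$ \cite{GMP}. With $G_k=\langle\rho_k^\dagger\rho_k\rangle$,
\be
F_q=4\sum_pw_p\sin^2\frac{p\times q}2\,\left(G_{p+q}+G_{p-q}-2G_p\right)
\le2q^2\sum_{p\ne-q}w_p\,p^2\,G_{p+q}.
\label{fsum}
\ee
By Eqs.~(\ref{c}) and (\ref{energy}), the terms of the last sum with $|p+q|\le6\sqrt\lambda$ add up to at most $C\lambda\sum_ke_k\le CMy/N$.

A crude estimate suffices for the other terms. The operator $\sum_ac_a^\dagger(\tau_{k_0}\phi)c_a(\phi)$ has norm at most $2N$. Expanding it in the $\rho_k$ gives
$$
M^{-2}\sum_k|\langle\phi|\tau_{k_0-k}|\phi\rangle|^2G_k\le4N^2 .
$$
The overlap exceeds $1/2$ when $|k-k_0|$ is smaller than a fixed constant. Hence the sum of $G_k$ over any unit square is at most $CN^2M^2$. By the Gaussian bound in Eq.~(\ref{a}), the terms with $|p+q|>6\sqrt\lambda$ then add up to at most $CMN^{-9}$. This is below $CMy/N$, because $y\ge N^{-2/3}$.

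We conclude that $F_q\le Cq^2My/N$. Equation (\ref{a}) gives $w_qF_q\le Cy/N^2$. Since $NT\le\sqrt y$, Eq.~(\ref{FB}) becomes $e_q\le C\sqrt y/N$. The disc $|q|\le1/\sqrt\lambda$ meets a bounded number of unit squares, so Eq.~(\ref{square}) yields
\be
\|R_<\|_T^2\le C\Delta\sqrt y/N .
\label{long}
\ee
By Eq.~(\ref{b}), both (\ref{short}) and (\ref{long}) are at most $C\Delta^2\sqrt y$. Together with Eq.~(\ref{lehmann}), this proves Eq.~(\ref{main2}).

The two results overlap in the window
\be
\frac{\sqrt B\,\ln^5N}{N^{5/2}}\ \ll\ T\ \ll\ \frac{\sqrt B}{N\ln^{13}N},
\label{window}
\ee
which lies entirely below the $T_c$ of Eq.~(\ref{old}). Throughout this window, as $N\to\infty$, all the spectral weight collects at $\omega=\pm\Delta$, while the condensate is zero and the entropy at $h=0$ is maximal. At a given temperature, order requires a field $B\gtrsim T^2N^5/\ln^{10}N$. The threshold implied by Eq.~(\ref{old}) is only $T^2N^2/\ln^2N$.

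Equation (\ref{balance}) suggests a physical picture, on which the proof does not rely. A ferromagnetic domain containing $L^2\ll N/\lambda$ flux quanta has so many orientations in $U(2N)/[U(N)\times U(N)]$ that it retains almost all the entropy of free fermions. The second term in Eq.~(\ref{balance}) is the small loss. The first term is the cost of the walls, whose tension is at most of order $\lambda^{9/2}/N$. An abrupt Hartree--Fock wall loses exchange energy in each of $N$ flavors, and is more expensive by nearly a factor of $N$. A mosaic of domains separated by the cheap, correlated walls is missed by both the gap equation and spin-wave theory. A fermion added inside one of its domains still pays the full exchange energy.

Some limitations should be kept in mind. The theorems concern the projected and statically screened Hamiltonian (\ref{H}), in which the other Landau levels enter only through $\chi$. Equation (\ref{main2}) shows that the spectral weight inside the gap tends to zero, and does not determine the resistivity. Equation (\ref{eos}) bounds the ordering temperature from above, and we have not shown that the exponent $5/2$ is optimal.

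The constants and the powers of $\ln N$ have not been optimized, so the bounds give no numerical prediction at $N=2$. They do bear on how experiments are interpreted. All the scales above are proportional to $\sqrt B$. A gap that opens at a temperature $T^*\propto\sqrt B$, the behavior compared with data on graphite in Ref.~\cite{K}, is therefore not by itself evidence of a condensate.

To summarize, we have determined the large-$N$ equation of state of the Coulomb-interacting zeroth Landau level at all temperatures well above $\sqrt B\,N^{-5/2}\ln^5N$, and its fermion spectrum in the window (\ref{window}). The magnetic field opens a gap of exactly the predicted size. The accompanying second-order transition at $\sqrt B\ln N/N$ does not occur, and the excitonic condensate can appear only at temperatures lower by a factor of at least $N^{3/2}$, up to logarithms.

\end{document}
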